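\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title{A trace formula for the Jack polynomials and Haglund's Schur positivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the Schur coefficients of Jack polynomials through a product of intertwining operators for $GL_n(\mathbb C)$. Unitarity then gives the Schur positivity at $\alpha=1/k$ predicted by Haglund's conjecture, for a class of shapes that includes all rectangles, all shapes with two rows and all shapes with three columns.
\end{abstract}

\section{Introduction}

Let $\mu$ be a partition of $N$. We write $\mu'$ for its conjugate and $n=\mu_1$ for its number of columns. The power sum, monomial and Schur functions are denoted by $p_\lambda$, $m_\lambda$ and $s_\lambda$. The Jack polynomials $P_\mu(x;\alpha)$ are orthogonal for the scalar product $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda\alpha^{\ell(\lambda)}$, and $P_\mu-m_\mu$ involves only monomials below $\mu$ in dominance order \cite[VI.10]{Mac}. Their integral form is
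\begin{equation}\label{eq:J}
J_\mu(x;\alpha)=\prod_{(i,j)\in\mu}\bigl(\alpha(\mu_i-j)+\mu'_j-i+1\bigr)\,P_\mu(x;\alpha)
=\sum_\lambda c_{\mu\lambda}(\alpha)\,s_\lambda(x).
\end{equation}
For real $\alpha$, we call $J_\mu$ \emph{Schur positive} if all the $c_{\mu\lambda}(\alpha)$ are nonnegative.

Lapointe and Vinet \cite{LV} deduced from their Rodrigues formula that the monomial coefficients of $J_\mu$, and hence the $c_{\mu\lambda}$, lie in $\mathbb Z[\alpha]$. Knop and Sahi \cite{KS} then proved the full Macdonald--Stanley conjecture, so that the monomial coefficients lie in $\mathbb N[\alpha]$. In the Schur basis signs appear: $J_{(2)}=(1+\alpha)s_{(2)}+(1-\alpha)s_{(1,1)}$. A conjecture of Haglund, recalled in Section~4, nevertheless predicts that $J_\mu$ is Schur positive whenever $1/\alpha$ is a positive integer $k$.

This conjecture is open \cite{BDHT,HKOY}. Yoo \cite{Y1,Y2} proved it for one row, for two columns and for certain hooks. Some individual coefficients have also been treated \cite{Y2,Bh}, for instance those for which the Kostka number $K_{\mu\lambda}$ or $K_{\lambda'\mu'}$ equals $1$. The prediction is trivial for $k=1$. For $k=2$ it follows from the theory of spherical functions; see \cite{He} for a $q$-analogue.

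We prove Schur positivity for all $\alpha$ in the set
\begin{equation}\label{eq:W}
W_n=\Bigl[0,\frac1{n-1}\Bigr]\cup\Bigl\{1,\frac12,\frac13,\dots\Bigr\}\qquad(n\ge2)
\end{equation}
when $\mu$ is a rectangle, has two rows, or has three columns, and for two four-parameter families containing the first two of these classes (Theorem~\ref{thm:pos}). For rectangles we show that $W_n$ is the exact range, and we determine which coefficients vanish at $\alpha=1/k$ (Theorem~\ref{thm:rect}). Arbitrary shapes, and the $q$-refinement in Haglund's conjecture, are not settled here.

The Rodrigues formula uses one operator for each column of $\mu$. We use one for each pair of adjacent columns, obtained by averaging the matrix model of Killip and Nenciu \cite{KN}. These averages turn out to be intertwining operators, and the values $\alpha=1/k$ come from Stein's complementary series \cite{St}.

\section{Intertwining operators}

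For $u>0$, let $\xi(u)$ be a random element of $U(2)$ with the following law. It is invariant under left and right multiplication by diagonal unitary matrices, and $s=1-|\xi_{11}|^2$ has density $us^{u-1}$ on $[0,1]$.

\begin{lemma}\label{lem:one}
Let $\epsilon$ be a character of the diagonal torus of $U(2)$. Let $\phi$ be a continuous function on $U(2)$ such that $\phi(t\xi)=\phi(\xi t)=\epsilon(t)\phi(\xi)$ for diagonal $t$. If $\sigma$ is an irreducible unitary representation of $U(2)$, then $\E[\phi(\xi)\sigma(\xi)]$ is the scalar $\E[\phi(\xi)\tr\sigma(\xi)]$ times the orthogonal projection onto the weight space of $\epsilon^{-1}$.
\end{lemma}

\begin{proof}
Multiplying the operator by $\sigma(t)$ on either side multiplies it by $\epsilon(t)^{-1}$. It is therefore supported on that weight space, whose dimension is at most one.
\end{proof}

Let $n\ge2$, let $(\rho,V)$ be a finite-dimensional unitary representation of $U(n)$, and let $V_0$ be its zero weight space. Write $\xi_j(u)$ for $\xi(u)$ acting on the coordinates $j,j+1$, and set
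\begin{equation}
A_j(u)=\E\,\rho(\xi_j(u)),\qquad 1\le j\le n-1.
\end{equation}
By Lemma~\ref{lem:one}, $A_j(u)$ preserves every weight space, and it kills those whose weight $w$ has $(w_j,w_{j+1})\ne(0,0)$. Consider the zero weight vector of a $U(2)$-submodule of dimension $2l+1$, which we call of spin $l$. Its diagonal matrix coefficient is the Legendre polynomial ${}_2F_1(-l,l+1;1;s)$. By the Pfaff--Saalsch\"utz sum, $A_j(u)$ multiplies this vector by
\begin{equation}\label{eq:eig}
{}_3F_2(-l,l+1,u;1,u+1;1)=\prod_{i=1}^{l}\frac{i-u}{i+u}.
\end{equation}
Thus $A_j(u)$ is self-adjoint. It commutes with $A_i(v)$ when $|i-j|\ge2$.

Fix $\alpha>0$ and define the following operators on $V_0$:
\begin{equation}
A_j=A_j\bigl((n-j)\alpha\bigr),\quad
T_j=A_jA_{j+1}\cdots A_{n-1},\quad
R_j=T_{n-1}T_{n-2}\cdots T_j.
\end{equation}
We put $T_n=R_n=1$. Note that $R_1=R_2T_1$.

We need three known facts about $GL_n(\mathbb C)$. For $\gamma\in\mathbb R^n$, let $I(\gamma)$ be obtained by normalized induction from the character $\prod_j|b_{jj}|^{2\gamma_j}$ of the upper triangular group. Let $L(\gamma)$ be its irreducible constituent with a $U(n)$-fixed vector; it does not depend on the order of the $\gamma_j$. As a $U(n)$-module, $I(\gamma)$ consists of functions on the quotient of $U(n)$ by its diagonal torus. An intertwining operator is therefore described by operators on the spaces $V_0$.

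\begin{enumerate}
\item[(a)] Let $\gamma_1>\dots>\gamma_n$. The standard intertwining operator $I(\gamma)\to I(\gamma_n,\dots,\gamma_1)$, normalized to fix the constant function, has image $L(\gamma)$. It factors into rank-one operators along any reduced word for the longest permutation. The factor that exchanges entries $a>b$ in positions $j,j+1$ acts on $V_0$ as $A_j(a-b)$. (That factor is an integral over $z\in\mathbb C$ against $(1+|z|^2)^{-1-(a-b)}$, and our variable $s$ is $(1+|z|^2)^{-1}$.) See \cite{Du} and \cite[Ch.~VII]{Kn}.

\item[(b)] If also $\gamma_{n+1-j}=-\gamma_j$ for all $j$, this operator is self-adjoint and defines the invariant Hermitian form on $L(\gamma)$. It is positive semidefinite on every $V_0$ when $L(\gamma)$ is unitary \cite[Ch.~XVI]{Kn}.

\item[(c)] For $0<c<\frac12$, the representation of $GL_{2d}(\mathbb C)$ induced from the character $|\det|^{2c}\otimes|\det|^{-2c}$ of $GL_d(\mathbb C)\times GL_d(\mathbb C)$ is irreducible and unitary \cite{St,Vo}. Parabolic induction takes irreducible unitary representations to irreducible unitary representations \cite{Sa,Vo}.
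\end{enumerate}

Given a positive integer $k$ and $1\le r\le k$, let $n_r$ be the number of $j\in\{1,\dots,n\}$ congruent to $r$ modulo $k$.

\begin{lemma}\label{lem:unit}
If $0<\alpha\in W_n$, then $R_1$ and $R_2$ are positive semidefinite. If $\alpha=1/k$ and $V$ is irreducible, then $R_1\ne0$ exactly when $V$ has a nonzero vector fixed by $U(n_1)\times\dots\times U(n_k)$.
\end{lemma}

\begin{proof}
Take $\gamma_j=\alpha(\frac{n+1}2-j)$. Read from right to left, $T_1$ moves $\gamma_n$ to the first position, then $T_2$ moves $\gamma_{n-1}$ to the second, and so on. Hence $R_1$ is the operator in (a).

Call $\{c+\frac{d-1}2,c+\frac{d-3}2,\dots,c-\frac{d-1}2\}$ a string of length $d$ and center $c$. It is the parameter of the character $|\det|^{2c}$ of $GL_d(\mathbb C)$. We divide the entries of $\gamma$ into strings with $|c|<\frac12$.

If $\alpha=1/k$, group the $\gamma_j$ by the residue of $j$ modulo $k$. If $j_0$ and $j_1$ are the least and greatest indices in a class, its center is $\bigl((n-j_1)-(j_0-1)\bigr)/2k$. Both $n-j_1$ and $j_0-1$ lie in $[0,k-1]$, so $|c|<\frac12$. For the remaining values of $\alpha$ we have $\alpha<1/(n-1)$, and we use strings of length one.

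In both cases the map $j\mapsto n+1-j$ permutes the strings, preserving lengths and negating centers. So the strings with $c\ne0$ fall into pairs of the kind considered in (c). By induction in stages, the representation induced from all the corresponding characters, with paired ones adjacent, is irreducible and unitary. It has a $U(n)$-fixed vector, so it is $L(\gamma)$. Now (b) gives $R_1\ge0$.

For $\alpha=1/k$, the restriction of $L(\gamma)$ to $U(n)$ consists of the functions on $U(n)/\prod_rU(n_r)$. The last assertion follows from (a) and Frobenius reciprocity.

Finally, $R_2=1$ if $n=2$. If $n\ge3$, then $R_2$ is the restriction to $V_0$ of the operator $R_1$ of the subgroup $U(n-1)$ acting on the last $n-1$ coordinates. Since $W_n\subset W_{n-1}$, we get $R_2\ge0$.
\end{proof}

The individual $A_j$ are in general indefinite. The next lemma shows that the trace of their product is still nonnegative.

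\begin{lemma}\label{lem:trace}
Let $0<\alpha\in W_n$, and let $\Pi$ be a positive semidefinite operator on $V$ that commutes with $U(1)\times U(n-1)$. Then $\tr_{V_0}(\Pi T_1)\ge0$. Moreover, $\tr_{V_0}T_1>0$ if and only if $R_1\ne0$.
\end{lemma}

\begin{proof}
The operator $\Pi$ preserves $V_0$ and commutes with $A_2,\dots,A_{n-1}$, hence with $R_2$. Put $K=\ker R_2$. Taking adjoints in $R_1=R_2T_1$ gives $R_1=T_1^*R_2$, so $K\subset\ker R_1$. For $v\in K$ we then have $R_2T_1v=R_1v=0$. Thus $\Pi T_1$ preserves $K$.

We claim that for $1\le r\le n-1$,
\begin{equation}
(\Pi T_1)^r=D_r\,T_{r+1}T_r\cdots T_2,
\end{equation}
where $D_r$ is a product of factors from $\Pi,A_1,\dots,A_r$. For $r=1$, take $D_1=\Pi A_1$. For the inductive step, $T_{r+2}$ commutes with $D_r$, so
\[
\Pi T_1D_r=(\Pi A_1\cdots A_{r+1}D_r)\,T_{r+2}.
\]
This proves the claim. The case $r=n-1$ reads $(\Pi T_1)^{n-1}=D_{n-1}R_2$. Hence $\Pi T_1$ is nilpotent on $K$, and $K$ contributes nothing to the trace.

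Let $R_2^+$ be the operator that is zero on $K$ and inverse to $R_2$ on $K^\perp$. Then $R_2^+R_2$ is the orthogonal projection onto $K^\perp$, and
\begin{equation}
\tr(\Pi T_1)=\tr(R_2^+R_2\Pi T_1)=\tr(R_2^+\Pi\cdot R_1).
\end{equation}
The operators $R_2^+$ and $\Pi$ commute and are positive semidefinite, so $R_2^+\Pi\ge0$. As $R_1\ge0$, the trace is nonnegative. The last assertion holds because $R_2^+$ is positive definite on $K^\perp$, which contains the image of $R_1$.
\end{proof}

\section{The trace formula}

With independent factors, form the random unitary matrix
\begin{equation}\label{eq:g}
g=\xi_1\bigl((n-1)\alpha\bigr)\,\xi_2\bigl((n-2)\alpha\bigr)\cdots\xi_{n-1}(\alpha).
\end{equation}
Let $Y$ be obtained from $g$ by deleting the first row and column. A symmetric polynomial of a matrix means that polynomial of its eigenvalues. We abbreviate $\widehat P_\nu=P_\nu(\,\cdot\,;1/\alpha)$.

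\begin{theorem}\label{thm:formula}
Let $\alpha>0$, and let $\lambda,\mu$ be partitions of $N$ with $\lambda_1\le\mu_1=n$, where $n\ge2$. Put
\[
\nu^+=(\mu'_1-\mu'_n,\dots,\mu'_1-\mu'_2),\qquad
\nu^-=(\mu'_1-\mu'_n,\dots,\mu'_{n-1}-\mu'_n).
\]
There are positive constants $C^\pm$, independent of $\lambda$, such that
\begin{equation}\label{eq:main}
\begin{split}
c_{\mu\lambda}(\alpha)
&=C^+\,\E\bigl[s_{\lambda'}(g)\,(\det g)^{-\mu'_1}\,\widehat P_{\nu^+}(Y)\bigr]\\
&=C^-\,\E\bigl[\,\overline{s_{\lambda'}(g)}\,(\det g)^{\mu'_n}\,\widehat P_{\nu^-}(Y)\bigr].
\end{split}
\end{equation}
If $\mu=(n^h)$ and $V$ is irreducible with highest weight $(\lambda'_1-h,\dots,\lambda'_n-h)$, then
\begin{equation}\label{eq:rect}
c_{\mu\lambda}(\alpha)=\prod_{a=0}^{n-1}\prod_{i=1}^h(i+a\alpha)\;\tr_{V_0}(A_1A_2\cdots A_{n-1}).
\end{equation}
\end{theorem}

The coefficients with $\lambda_1>n$ vanish by triangularity.

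\begin{proof}
The matrix $g$ is upper Hessenberg, and almost surely its subdiagonal entries are nonzero. Let $\sum_jw_j\delta_{y_j}$ be its spectral measure at the first basis vector. Up to sign and complex conjugation, the Verblunsky coefficients of this measure are the leading principal minors $d_1,\dots,d_n$ of $g$ (see \cite[\S3]{KN}).

For $j<n$, the product \eqref{eq:g} shows that $|d_j|$ is the modulus of the upper left entry of the $2\times2$ block of the $j$th factor. The law of $g$ is invariant under left multiplication by diagonal unitary matrices, since each diagonal entry can be absorbed into one of the factors. Hence the $d_j$ are independent and rotation invariant. Also $|d_n|=1$, and for $j<n$ the variable $1-|d_j|^2$ has density $us^{u-1}$ with $u=(n-j)\alpha$.

For such coefficients, Killip and Nenciu \cite[\S4]{KN} proved that $y$ and $w$ are independent, with densities on the torus and on the simplex proportional to
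\begin{equation}\label{eq:KN}
\prod_{i<j}|y_i-y_j|^{2\alpha}\qquad\text{and}\qquad\prod_jw_j^{\alpha-1}.
\end{equation}
The polynomials $\widehat P_\nu(y)$ are orthogonal for the first density, and the dual Cauchy identities give
\[
\sum_\mu P_\mu(x;\alpha)\widehat P_{\mu'}(y)=\prod_{i,j}(1+x_iy_j)=\sum_\lambda s_\lambda(x)s_{\lambda'}(y);
\]
see \cite[VI.5, VI.10]{Mac}. The coefficient of $s_\lambda$ in $P_\mu$ is therefore the real number
\begin{equation}\label{eq:ratio}
\E\bigl[s_{\lambda'}(g)\,\overline{\widehat P_{\mu'}(g)}\,\bigr]\Big/\,\E\bigl|\widehat P_{\mu'}(g)\bigr|^2.
\end{equation}
Multiplication by $\det g$ and the substitution $y\mapsto y^{-1}$ preserve orthogonality and triangularity. Hence
\begin{equation}\label{eq:shift}
\widehat P_{\mu'}(g)=(\det g)^{\mu'_n}\widehat P_{\nu^-}(g),\qquad
\overline{\widehat P_{\mu'}(g)}=(\det g)^{-\mu'_1}\widehat P_{\nu^+}(g).
\end{equation}

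Next, Cramer's rule gives $\det(z-Y)=\sum_jw_j\prod_{i\ne j}(z-y_i)$. Suppose for a moment that the $y_j$ are real and distinct. By the Dixon--Anderson formula \cite{An}, the zeros $z_1,\dots,z_{n-1}$ of this polynomial interlace the $y_j$, with density proportional to
\[
\prod_{i<j}|z_i-z_j|\;\prod_{i<j}|y_i-y_j|^{1-2\alpha}\prod_{i,j}|y_i-z_j|^{\alpha-1}.
\]
Okounkov and Olshanski \cite[\S6]{OO} showed that, for $\ell(\nu)<n$, integration against this kernel sends $\widehat P_\nu(z)$ to a positive constant times $\widehat P_\nu(y)$. Writing $\E_w$ for the average over $w$, we obtain
\begin{equation}\label{eq:OO}
\E_w\,\widehat P_\nu(Y)=C_\nu\,\widehat P_\nu(y),\qquad C_\nu>0.
\end{equation}
Both sides are polynomials in $y$, so \eqref{eq:OO} also holds on the torus. Substituting \eqref{eq:shift} and \eqref{eq:OO} into \eqref{eq:ratio} and into its complex conjugate proves \eqref{eq:main}.

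Finally, independence gives $\E\rho(g)=A_1\cdots A_{n-1}$, and this product kills all weight spaces other than $V_0$. For $\mu=(n^h)$ we have $\widehat P_{\mu'}(g)=(\det g)^h$, so \eqref{eq:ratio} equals $\E\tr\rho(g)$. With \eqref{eq:J}, this is \eqref{eq:rect}.
\end{proof}

\section{The conjecture of Haglund}

Let $J_\mu(x;q,t)$ be the integral form Macdonald polynomial. The following conjecture is recorded in \cite{AHW}.

\begin{conjecture}[Haglund]
For every partition $\mu$ of $N$ and every positive integer $k$, the Schur coefficients of $J_\mu(x;q,q^k)/(1-q)^N$ lie in $\mathbb N[q]$.
\end{conjecture}

At $q=1$ these coefficients become $k^Nc_{\mu\lambda}(1/k)$. Alexandersson, Haglund and Wang \cite{AHW} conjecture that the latter, as polynomials in $k$, expand nonnegatively in two binomial bases. Each of these conjectures implies that $J_\mu(x;1/k)$ is Schur positive. We prove this common consequence, together with a continuous range of parameters, for the following shapes.

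\begin{theorem}\label{thm:pos}
Let $\mu$ have $n\ge2$ columns, and suppose that
\[
\mu'_2-\mu'_n\le1,\qquad\text{or}\qquad\mu'_1-\mu'_{n-1}\le1,\qquad\text{or}\qquad n=3.
\]
Then $J_\mu(x;\alpha)$ is Schur positive for every $\alpha\in W_n$. In particular, it is Schur positive for $\alpha=1/k$ and every positive integer $k$.
\end{theorem}

The first condition describes the shapes $(n^h,b,1^c)$, and the second the shapes $(n^h,(n-1)^c,b)$. The first family contains every rectangle and every $\mu$ with $\mu_3\le1$.

\begin{proof}
By continuity we may assume $\alpha>0$. Let $\chi$ be the character of a representation $V'$ of $U(n)$, and let $\nu$ be a partition with at most $n-1$ parts. We first show that
\begin{equation}\label{eq:key}
\E\bigl[\chi(g)\,s_\nu(Y)\bigr]\ge0\qquad(0<\alpha\in W_n).
\end{equation}
Let $S_\nu$ be the Schur functor and $\pi=\diag(0,1,\dots,1)$. Put $V=V'\otimes S_\nu(\mathbb C^n)$ and $\Pi=1\otimes S_\nu(\pi)$. Then $\Pi$ is an orthogonal projection commuting with $U(1)\times U(n-1)$. Also
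\[
\tr(\Pi\rho(g))=\chi(g)\,s_\nu(\pi g)=\chi(g)\,s_\nu(Y).
\]
The left side of \eqref{eq:key} is thus $\tr_{V_0}(\Pi T_1)$, and Lemma~\ref{lem:trace} applies.

If $\nu_1-\nu_{n-1}\le1$, then $\nu$ is minimal in dominance order among partitions with at most $n-1$ parts. Hence $\widehat P_\nu=s_\nu$ in $n-1$ variables. The first hypothesis of the theorem says that this holds for $\nu^+$, and the second that it holds for $\nu^-$. In both expectations in \eqref{eq:main}, the remaining factor is a character of $U(n)$. So \eqref{eq:key} settles these two cases.

It remains to treat $n=3$. At $\alpha=1$, $J_\mu$ is a positive multiple of $s_\mu$, so we assume $\alpha\le\frac12$. By \eqref{eq:main}, it suffices to show that $\E[\chi(g)\widehat P_\nu(Y)]\ge0$ for every $\nu=(\nu_1,\nu_2)$ and every character $\chi$ of $U(3)$.

Let $\eta=\xi(2\alpha)$ and $\xi=\xi(\alpha)$ be the $2\times2$ blocks of the two factors of $g$. Then $Y=\diag(\eta_{22},1)\,\xi$. Define $f_i$ by
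\[
\widehat P_\nu\bigl(\diag(z,1)\,\xi\bigr)=\sum_iz^if_i(\xi).
\]
If $\rho$ has character $\chi$, and the blocks are embedded as in \eqref{eq:g}, then
\begin{equation}\label{eq:three}
\E\bigl[\chi(g)\widehat P_\nu(Y)\bigr]
=\sum_i\tr\Bigl(\E\bigl[\eta_{22}^{\,i}\,\rho(\eta)\bigr]\;\E\bigl[f_i(\xi)\,\rho(\xi)\bigr]\Bigr).
\end{equation}
We show that both operators in each term are positive semidefinite. The functions $\eta_{22}^{\,i}$ and $f_i$ satisfy the hypothesis of Lemma~\ref{lem:one}, with $\epsilon(t)=t_2^i$ and $\epsilon(t)=t_1^it_2^{|\nu|-i}$ respectively. It is therefore enough to prove that, for every character $\psi$ of $U(2)$,
\begin{equation}\label{eq:two}
\E\bigl[\psi(\eta)\,\eta_{22}^{\,i}\bigr]\ge0,\qquad\E\bigl[\psi(\xi)f_i(\xi)\bigr]\ge0.
\end{equation}
The first inequality is \eqref{eq:key} for $n=2$ and the parameter $2\alpha\in W_2$.

For the second, let $y_1,y_2,w_1,w_2$ be the spectral data of $\xi$, distributed as in \eqref{eq:KN}. The matrix $\diag(z,1)\xi$ has determinant $zy_1y_2$ and trace $w_1(zy_1+y_2)+w_2(zy_2+y_1)$. If $z=e^{2\mathrm ia}$ and $y_1/y_2=e^{2\mathrm ib}$, its trace divided by twice a square root of its determinant is
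\[
\cos a\cos b+\tau\sin a\sin b,\qquad\tau=w_2-w_1.
\]
The density of $\tau$ is proportional to $(1-\tau^2)^{\alpha-1}$. Moreover $\widehat P_\nu(y_1,y_2)$ is a positive multiple of $(y_1y_2)^{|\nu|/2}C^{\alpha}_{\nu_1-\nu_2}(\cos b)$, where $C^\alpha_p$ is the Gegenbauer polynomial. Gegenbauer's product formula states that the average of $C^\alpha_p(\cos a\cos b+\tau\sin a\sin b)$ is $C^\alpha_p(\cos a)C^\alpha_p(\cos b)/C^\alpha_p(1)$. Hence
\[
\E_w\,\widehat P_\nu\bigl(\diag(z,1)\,\xi\bigr)=\frac{\widehat P_\nu(z,1)}{\widehat P_\nu(1,1)}\,\widehat P_\nu(\xi).
\]
Since $\widehat P_\nu(z,1)$ has nonnegative coefficients, $\E_wf_i$ is a nonnegative multiple of $\widehat P_\nu(\xi)=(\det\xi)^{\nu_2}\widehat P_{(\nu_1-\nu_2)}(\xi)$. The second inequality in \eqref{eq:two} now follows from \eqref{eq:OO} and \eqref{eq:key} with $n=2$. Every term of \eqref{eq:three} is thus nonnegative.
\end{proof}

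For rectangles, the trace formula gives more. Part (iii) below is a Schur analogue of the Macdonald--Stanley statement.

\begin{theorem}\label{thm:rect}
Let $\mu=(n^h)$ with $n\ge2$ and $h\ge1$, and let $N=nh$.
\begin{enumerate}
\item[\rm(i)] For real $\alpha\ge0$, $J_\mu(x;\alpha)$ is Schur positive if and only if $\alpha\in W_n$.
\item[\rm(ii)] For a positive integer $k$, we have $c_{\mu\lambda}(1/k)>0$ if and only if $s_\lambda$ occurs in the product $s_{(n_1^h)}s_{(n_2^h)}\cdots s_{(n_k^h)}$.
\item[\rm(iii)] As a function of $k$, $k^Nc_{\mu\lambda}(1/k)$ is a polynomial in $k-n+1$ with nonnegative integer coefficients.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\lambda_1\le n$, and we take $V$ as in \eqref{eq:rect}.

(i) Sufficiency is part of Theorem~\ref{thm:pos}. If $\alpha\notin W_n$, then $1/\alpha$ is not an integer and $r=\lceil1/\alpha\rceil\le n-1$. Take $\lambda=(n^{h-1},n-r,1^r)$. The module $V$ does not depend on $h$, so the sign of $c_{\mu\lambda}$ can be found from the case $h=1$. The generating function of the one-row Jack polynomials and the hook-content formula give
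\[
J_{(n)}=\sum_{\kappa\vdash n}f^\kappa\prod_{(i,j)\in\kappa}\bigl(1+(j-i)\alpha\bigr)\,s_\kappa,
\]
where $f^\kappa$ counts standard tableaux. For $\kappa=(n-r,1^r)$, the factor $1-r\alpha$ is negative and all the others are positive.

(ii) By \eqref{eq:rect} and Lemmas~\ref{lem:unit} and~\ref{lem:trace}, the coefficient is positive exactly when $V$ has a nonzero vector fixed by $\prod_rU(n_r)$. By the branching rule, this means that $s_{\lambda'}$ occurs in $\prod_rs_{(h^{n_r})}$. Now conjugate all the partitions.

(iii) Let $E_{j,l}$ be the orthogonal projection of $V_0$ onto its part of spin $l$ for the $j$th copy of $U(2)$. All weights of $V$ have entries at least $-h$, so only $l\le h$ occurs. By \eqref{eq:eig} and \eqref{eq:rect}, $k^Nc_{\mu\lambda}(1/k)$ equals
\[
h!\,k^h\sum_{l_1,\dots,l_{n-1}}\tr\bigl(E_{1,l_1}\cdots E_{n-1,l_{n-1}}\bigr)
\prod_{j=1}^{n-1}\ \prod_{i=1}^{l_j}(ik-n+j)\prod_{i=l_j+1}^{h}(ik+n-j).
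\]
Each linear factor has nonnegative coefficients as a polynomial in $k-n+1$.

Projections with nonadjacent indices $j$ commute. As in the proof that Coxeter elements are conjugate, these commutations and cyclic shifts let us put all odd indices first without changing the trace. Each trace is then that of a product of two orthogonal projections, so it is nonnegative. Integrality follows from $c_{\mu\lambda}\in\mathbb Z[\alpha]$ \cite{LV}.
\end{proof}

\section{Conclusion}

We expect Theorem~\ref{thm:pos} to hold for every $\mu$, but we have not proved this. The interval in \eqref{eq:W} cannot be lengthened for any shape with $n\ge3$. Indeed, the specialization $p_r\mapsto-1$ in \cite[VI.10]{Mac} gives
\[
c_{\mu,(1^N)}(\alpha)=\prod_{(i,j)\in\mu}\bigl(i-(j-1)\alpha\bigr),
\]
which is negative for $\frac1{n-1}<\alpha<\frac1{n-2}$.

By Theorem~\ref{thm:formula}, the general case would follow from \eqref{eq:key} with $\widehat P_\nu$ in place of $s_\nu$. For $\alpha<1$ the polynomial $\widehat P_\nu$ is in general not Schur positive, so Lemma~\ref{lem:trace} does not apply to it directly. Even for the shapes treated here, the positivity in $\mathbb N[q]$ conjectured by Haglund and the binomial expansions of \cite{AHW} are not established by our argument.

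\end{document}
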